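# Sternberg's theorem for saddles: failure and sharp regularity in $\ell^p$, and validity on lattices with decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sternberg's theorem says that a smooth map of $\mathbb R^d$ is smoothly linearizable at a non-resonant fixed point. We show that it holds in $\ell^p$ if and only if $p$ is an even integer or $\infty$. For every other $p$, a linearization of class $C^p$ always exists, and an explicit non-resonant quadratic map has no linearization of class $C^r$ with $r>p$. The reason is a rigidity theorem: above smoothness $p$, smooth linearization in $\ell^p$ forces analytic linearization in $\mathbb R^d$. We also prove the Sternberg–Chen theorem, with conjugacies that retain the spatial decay, at saddles of coupled map lattices. Finally, we answer two questions of Belitskii and Rayskin.

## 1. Introduction

Banach spaces are real, derivatives are Fréchet derivatives, and germs are germs at $0$ that fix $0$. For non-integer $r>1$, a germ is $C^r$ if it is $C^{\lfloor r\rfloor}$ and its last derivative is $(r-\lfloor r\rfloor)$-Hölder near $0$. It is $C_b^\infty$ if all its derivatives are bounded on one neighbourhood of $0$.

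A germ $F$ with $DF(0)=A$ is *$C^r$-linearizable* if $F\circ K=K\circ A$ for some $C^r$ germ $K$ with $DK(0)=I$. Any conjugacy to a linear map by a local $C^r$ diffeomorphism can be normalized in this way.

For $\Sigma\subset\mathbb C$, let $\Sigma^j$ be the set of products of $j$ elements of $\Sigma$. We call $\Sigma$ *non-resonant to order $N$* if $\Sigma\cap\Sigma^j=\emptyset$ for $2\le j\le N$, and *non-resonant* if this holds for all $N$. A germ is non-resonant if the complex spectrum of $DF(0)$ is. That spectrum then avoids $0$ and the unit circle, since $0=0^2$ and $\lambda=\lambda^2\bar\lambda$ when $|\lambda|=1$.

### Previous results

In finite dimensions, non-resonant $C^\infty$ germs are $C^\infty$-linearizable (Sternberg [St]), and formally conjugate hyperbolic germs are smoothly conjugate (Chen [Ch]). For contractions, Sternberg's theorem holds in every Banach space [CFL].

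For saddles, the known theorems assume that maps can be cut off smoothly. A *blid map* is a bounded map $X\to X$ that equals the identity near $0$.

* Belitskii [Be] and Rayskin [Ra] extended the $C^\infty$ theory to spaces with suitably smooth blid maps. Such maps exist on $C(K)$ and on $\ell^p$ for even $p$ [BR].
* The $C^1$ and $C^{1,\beta}$ theorems of Rodrigues and Solà-Morales [RS1] and of Newhouse [Ne] assume smooth bump functions.
* D'Alessandro and Hájek [DH] constructed a space in which smooth germs need not extend. Belitskii and Rayskin asked whether $\ell^p$ has smooth blid maps when $p$ is not even, and whether Borel's lemma holds in Banach spaces [BR, Questions 5.1 and 4.1].
* Berenguel and Fontich [BF] proved Sternberg theorems with spatial decay for *attracting* fixed points of coupled map lattices. They left saddles open because $\ell^\infty$ has no smooth bump functions.

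To our knowledge, it was not known whether Sternberg's theorem can fail in a Banach space. Non-linearizable examples such as [RS2] are resonant.

### New results

**Theorem A.** *Let $1\le p<\infty$, with $p$ not an even integer.*

1. *Every non-resonant $C^\infty$ germ on $\ell^p$ is $C^p$-linearizable.*
2. *There is a quadratic polynomial map $F$ of $\ell^p$ with $F(0)=0$, such that $DF(0)$ has non-resonant spectrum $\{\lambda,\mu\}$ with $0<\lambda<1<\mu$, and $F$ is not $C^r$-linearizable for any $r>p$. Such a map exists on every Banach space containing a complemented copy of $\ell^p$, for example $L^p[0,1]$.*

*Consequently, for $1\le p\le\infty$, all non-resonant $C_b^\infty$ germs on $\ell^p$ are $C^\infty$-linearizable if and only if $p$ is an even integer or $\infty$.*

For $p=1$, part 2 shows that the bump function hypothesis cannot be dropped from Newhouse's $C^{1,\beta}$ theorem. For non-integer $p$, part 1 follows by the classical method. For odd $p$ there is no $C^p$ bump function, and a new cut-off is needed.

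Part 2 comes from a general principle. If $\mathcal A$ is a commutative Banach algebra and $f$ is a real-analytic germ of $\mathbb R^d$, substitution in the power series of $f$ defines an analytic germ $f_{\mathcal A}$ of $\mathcal A^d$.

**Theorem B.** *Let $p$ be as in Theorem A. There is a commutative Banach algebra $\mathcal A$, isomorphic to $\ell^p$ as a Banach space, with the following property. For every real-analytic germ $f$ of $\mathbb R^d$ and every $r>p$, the germ $f_{\mathcal A}$ is $C^r$-linearizable if and only if $f$ is analytically linearizable.*

Thus small divisors, which do not obstruct smooth linearization of finite-dimensional saddles, do obstruct it in $\ell^p$.

Spatial decay removes the obstruction. We use the setting of [JL, BF]. Let $X=\ell^\infty(\mathbb Z^D,\mathbb R^d)$, and let $\Gamma:\mathbb Z^D\to(0,\infty)$ satisfy $\sum\Gamma\le1$ and $\Gamma*\Gamma\le\Gamma$. For a bounded $j$-linear map $T:X^j\to X$, let $\gamma(T)$ be the least constant such that
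$$|T(v_1,\dots,v_j)_i|\le\gamma(T)\,\Gamma(i-l)\,\|v_1\|\cdots\|v_j\|$$
whenever one of the arguments is supported at the site $l$. Put $\|T\|_\Gamma=\max(\|T\|,\gamma(T))$. A germ is $C^k_\Gamma$ if it is $C^k$ and its derivatives up to order $k$ are bounded in $\|\cdot\|_\Gamma$ on one neighbourhood of $0$. Let $\operatorname{Spec}_\Gamma A$ be the spectrum of $A$ in the algebra of operators of finite $\Gamma$-norm.

**Theorem C.** *Suppose that $\|A\|_\Gamma<\infty$ and that $\operatorname{Spec}_\Gamma A$ avoids $0$ and the unit circle. For each $k\in\{2,3,\dots,\infty\}$ there is $N$, finite if $k$ is finite, such that:*

1. *Two $C_\Gamma^{N+1}$ germs with derivative $A$ and the same $N$-jet are conjugate by a $C^k_\Gamma$ germ tangent to the identity.*
2. *If $\operatorname{Spec}_\Gamma A$ is non-resonant to order $N$, every $C_\Gamma^{N+1}$ germ with derivative $A$ has a $C^k_\Gamma$ linearization.*

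*For finite $k$, part 2 applies to every $A=\operatorname{diag}(\mathfrak a)+B$ with $\mathfrak a$ a non-resonant matrix and $\|B\|_\Gamma$ small enough. All these conjugacies have $C_\Gamma^k$ inverses, and they restrict to local $C^k$ diffeomorphisms of $\ell^p(\mathbb Z^D,\mathbb R^d)$ for every $p$.*

**Theorem D.** *Let $p$ be as in Theorem A.*

1. *The space $\ell^p$ has a blid map with finite global $C^p$ norm.*
2. *It has no blid map of class $C^{\lfloor p\rfloor+2}$, even with unbounded derivatives.*
3. *Borel's lemma fails: some formal series of continuous homogeneous polynomials $\ell^p\to\ell^p$ is not the Taylor series of any $C^\infty$ germ.*

The main new step is Theorem 3.2. It uses Kurzweil's observation that polynomials of degree less than $p$ are small on most basis vectors [Ku], Ramsey stabilization as in [BS], and a Lindeberg-type replacement argument. It resembles Katznelson's theorem that only analytic functions operate on the Wiener algebra [Ka], but applies to arbitrary smooth maps.

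In Sections 2–5, $p\in[1,\infty)$ is not an even integer, $q$ is its conjugate exponent, and $m=\lfloor p\rfloor$. Finite products carry the maximum norm.

## 2. The algebra

Let $W$ be the set of nonempty finite words $w=(i_1,\dots,i_N)$ with letters in $\mathbb N$, and write $|w|=N$. Let $\mathcal A$ be the space of functions $u:W\to\mathbb R$ that are invariant under reordering the letters of a word and satisfy
$$\|u\|^p=\sum_w|w|^{3p}|u(w)|^p<\infty .$$
The indicators of the reordering classes are disjointly supported and span a dense subspace. So $\mathcal A$ is isometric to $\ell^p$. We also regard $\ell^p$ as the subspace of $\mathcal A$ supported on words of length one.

Identify $u$ with the power series $\sum_wu(w)y^w$ in commuting variables, where $y^w=y_{i_1}\cdots y_{i_N}$. Let $u_N\in\ell^p(\mathbb N^N)$ be its part of degree $N$; the norm $\|u_N\|_p$ is the Bombieri norm of [BBEM]. The product of power series is given by
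$$(uv)_N=\sum_{a+b=N}\operatorname{Sym}(u_a\otimes v_b),$$
and symmetrization is a contraction. We have $(a+b)^3\le4(a^3+b^3)$ and $\sum_N\|u_N\|_p\le2\|u\|$. Young's inequality therefore gives $\|uv\|\le16\|u\|\|v\|$. So $\mathcal A$ is a commutative Banach algebra, up to a constant factor in the norm.

If $\|y\|_q\le1$, Hölder's inequality gives
$$\sum_w|u(w)y^w|\le\sum_N\|u_N\|_p\le2\|u\|. \tag{2.1}$$
Hence $\chi_y(u)=\sum_wu(w)y^w$ is a multiplicative functional of norm at most $2$, and $\chi_y(x)=\langle x,y\rangle$ for $x\in\ell^p$. Functionals act on $\mathcal A^d$ componentwise. For an analytic germ $f$,
$$\chi_y\circ f_{\mathcal A}=f\circ\chi_y \tag{2.2}$$
on a neighbourhood of $0$ that does not depend on $y$.

## 3. Rigidity of smooth maps on $\ell^p$

We use a classical estimate (compare [AG]). For a $b$-linear form $B$ on $\ell^p$ and a finite set $G\subset\mathbb N$,
$$\sum_{k\in G}|B(e_k,\dots,e_k)|\le\|B\|\,|G|^{b/p}. \tag{3.1}$$
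To prove it, let $\epsilon_k$ be the sign of $B(e_k,\dots,e_k)$. Take independent random signs $\rho_k^1,\dots,\rho_k^{b-1}$, and put $\rho_k^b=\epsilon_k\rho_k^1\cdots\rho_k^{b-1}$. The left side of (3.1) is the expectation of $B(\sum_G\rho^1_ke_k,\dots,\sum_G\rho^b_ke_k)$, and each argument has norm $|G|^{1/p}$.

For distinct $k,k'\in G$, let $W_G(k,k')$ be the set of words whose set of letters meets $G$ in a nonempty subset of $\{k,k'\}$.

**Lemma 3.1.** *Given $C,\eta>0$ and $J\in\mathbb N$, there is $M$ with the following property. Let $G\subset\mathbb N$ have $M$ elements. Take at most $J$ multilinear forms $B$ on $\ell^p$, of degrees between $1$ and $m$, and at most $J$ elements $u\in\mathcal A$, all of norm at most $C$. Then there are $k<k'$ in $G$ such that, for all these $B$ and $u$,*
$$|B(e_k-e_{k'},\dots,e_k-e_{k'})|\le\eta,\qquad\|u\,1_{W_G(k,k')}\|\le\eta .$$

*Proof.* By the pigeonhole principle, there is $G'\subset G$ of size $M'\ge c(C,\eta,J)M$ on which each function $k\mapsto B(e_k,\dots,e_k)$ oscillates by at most $\eta/2$. We average over ordered pairs of distinct elements of $G'$.

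A word lies in $W_G(k,k')$ for at most $2(M'-1)$ such pairs. So the mean of $\|u1_{W_G(k,k')}\|^p$ is at most $2C^p/M'$.

Expand $B(e_k-e_{k'},\dots,e_k-e_{k'})$ by multilinearity. Suppose that one of $e_k,e_{k'}$ occurs exactly $b$ times in a term, with $1\le b<p$. Fixing the other index and using (3.1), the mean modulus of that term is at most $C(M')^{b/p}/(M'-1)$.

The only terms not of this kind are the two pure terms of a form of degree exactly $p$. In that case $p$ is odd, so their sum is
$$B(e_k,\dots,e_k)-B(e_{k'},\dots,e_{k'}),$$
which has modulus at most $\eta/2$.

The number of means above is bounded independently of $M$, and each tends to $0$ as $M\to\infty$. So for large $M$ a single pair satisfies all the inequalities. They are symmetric in $k$ and $k'$, so we may take $k<k'$. ∎

Call a map $K$ on a ball *of class $C^{p+}$* if it is $C^m$, bounded together with these derivatives, and
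$$\|D^mK(u)-D^mK(v)\|=o(\|u-v\|^{p-m})\quad\text{uniformly as }\|u-v\|\to0.$$
A $C^r$ germ with $r>p$ is $C^{p+}$ on a small ball. By Taylor's formula, there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
$$\begin{aligned}\Big\|K(z+h)-\sum_{a=0}^m\tfrac1{a!}D^aK(z)h^a\Big\|&\le\|h\|^p\omega(\|h\|),\\ \|K(z+h)-K(z)-DK(z)h\|&\le\|h\|\,\omega(\|h\|).\end{aligned}\tag{3.2}$$
For $t\in\mathbb R^d$ and $x\in\ell^p$, write $tx=(t_1x,\dots,t_dx)$.

**Theorem 3.2.** *Let $K$ be a $C^{p+}$ map from the ball of radius $2$ in $(\ell^p)^d$ to $\mathcal A^d$. There are vectors $x_n,y_n$ with*
$$\|x_n\|_p=\|y_n\|_q=\langle x_n,y_n\rangle=1$$
*and a holomorphic map $\kappa:\{t\in\mathbb C^d:|t|<1/d\}\to\mathbb C^d$ such that*
$$\chi_{y_n}K(tx_n)\longrightarrow\kappa(t)\qquad\text{for all real }t\text{ with }|t|<1/d .$$

*Proof.* Fix $n$. Put $\delta=(2n)^{-1/p}$ and $\sigma=(2n)^{-1/q}$, so that $\sigma=1$ if $p=1$. For a tuple $\mathbf k=(k_1<\dots<k_{2n})$, define
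$$\xi_j=e_{k_{2j-1}}-e_{k_{2j}},\qquad x=\delta\sum_{j=1}^n\xi_j,\qquad y=\sigma\sum_{j=1}^n\xi_j .$$
Then $\|x\|_p=\|y\|_q=\langle x,y\rangle=1$.

Let $I(w)$ be the set of $j$ such that $w$ contains a letter of the $j$-th pair $\{k_{2j-1},k_{2j}\}$. For $s\in\mathbb C^n$ with $|s|\le1$, put
$$\psi_s(u)=\sum_wu(w)\,y^w\prod_{j\in I(w)}s_j .$$
This is affine in each $s_j$. It has norm at most $2$ by (2.1), and $\psi_{(1,\dots,1)}=\chi_y$. Define
$$\Phi_{\mathbf k}(s,T)=\psi_sK\Big(\delta\sum_jT_j\xi_j\Big),\qquad(s_j,T_j)\in\Omega:=[-1,1]\times[-1,1]^d .$$
The argument of $K$ has norm at most $1$.

**Step 1: stabilization.** The functions $\Phi_{\mathbf k}$ are uniformly bounded and uniformly Lipschitz on the compact set $\Omega^n$. By the Arzelà–Ascoli theorem, they fall into finitely many classes of uniform diameter at most $n^{-2}$. Ramsey's theorem gives an infinite set $\mathbb M\subset\mathbb N$ such that
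$$\|\Phi_{\mathbf k}-\Phi_{\mathbf k'}\|_\infty\le n^{-2}\qquad\text{for all }\mathbf k,\mathbf k'\subset\mathbb M. \tag{3.3}$$

**Step 2: dependence on one pair.** Put $\varepsilon_n=6\omega(n^{-1/p})+2/n$. Fix $j$, and fix $(s_i,T_i)$ for all $i\ne j$. We claim that there are $c\in\mathbb R^d$ and a linear map $L:\mathbb R^d\to\mathbb R^d$ such that
$$|\Phi_{\mathbf k}(s,T)-c-s_jL(T_j)|\le\varepsilon_n/n\qquad\text{for all }(s_j,T_j)\in\Omega,\ \mathbf k\subset\mathbb M. \tag{3.4}$$
By (3.3), it suffices to find one $\mathbf k\subset\mathbb M$ for which this holds with error $\varepsilon_n/n-n^{-2}$. This $\mathbf k$ may depend on $j$ and on the fixed variables.

Choose all pairs except the $j$-th in $\mathbb M$, leaving a set $G\subset\mathbb M$ of $M$ indices in the position of the $j$-th pair. The large number $M$ will come from Lemma 3.1. For a choice $k<k'$ in $G$ of the $j$-th pair, write
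$$z=\delta\sum_{i\ne j}T_i\xi_i,\qquad h=\delta T_j(e_k-e_{k'}),\qquad\psi_s=\psi^0+s_j\psi^1 .$$
Here $\psi^0$ collects the words with $j\notin I(w)$. Neither $z$ nor $\psi^0$ depends on $k,k'$. Also $\|\psi^0\|\le2$ and $\|h\|\le n^{-1/p}$.

On the words of length $N$ that contain $k$ or $k'$, the $\ell^q$ norm of $(y^w)$ is at most $(2N)^{1/q}\sigma\le2N\sigma$. Hence
$$\|\psi^1\|\le\sum_N2N\sigma N^{-3}\le4n^{-1/q}.$$
Apply the first inequality of (3.2) under $\psi^0$ and the second under $\psi^1$. Since $1/p+1/q=1$, we get
$$\Phi_{\mathbf k}(s,T)=\psi^0K(z)+s_j\psi^1DK(z)h+E+E',$$
where
$$|E'|\le\frac{6\omega(n^{-1/p})}n,\qquad E=\sum_{a=1}^m\tfrac1{a!}\psi^0D^aK(z)h^a+s_j\psi^1K(z).$$
The first two terms have the form $c+s_jL(T_j)$. It remains to make $E$ small.

Each component of $\psi^0D^aK(z)h^a$ is a combination of $d^a$ numbers $B(e_k-e_{k'},\dots,e_k-e_{k'})$, with coefficients of modulus at most $1$. The forms $B$ have norm at most $2\sup\|D^aK\|$ and do not depend on $k,k',s_j,T_j$. Moreover $y$ vanishes on $G\setminus\{k,k'\}$, so
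$$|\psi^1K(z)|\le2\|K(z)1_{W_G(k,k')}\|.$$
If $M$ is large enough in terms of $n,d,p$ and the bounds on $K$, Lemma 3.1 gives $k<k'$ with $|E|\le n^{-2}$ for all $(s_j,T_j)\in\Omega$. This proves (3.4).

**Step 3: replacement.** Fix any $\mathbf k\subset\mathbb M$, and call the corresponding vectors $x_n,y_n$. Let $t\in\mathbb R^d$ with $|t|\le1/d$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\mathbb R^d$. Consider two probability measures on $\Omega$:

* $\pi_0$ is the point mass at $(1,t)$;
* $\pi_1$ is uniform on the $d$ points $(d\,t_i,\mathbf e_i)$.

Both give the integral $c+L(t)$ to the function $c+s_jL(T_j)$. By (3.4), replacing $\pi_0$ by $\pi_1$ in one factor of $\Omega^n$ changes the integral of $\Phi_{\mathbf k}$ by at most $2\varepsilon_n/n$. After $n$ replacements,
$$|\chi_{y_n}K(tx_n)-P_n(t)|\le2\varepsilon_n,$$
where
$$P_n(t)=d^{-n}\sum_{i_1,\dots,i_n=1}^d\psi_{(d\,t_{i_1},\dots,d\,t_{i_n})}K\Big(\delta\sum_j\mathbf e_{i_j}\xi_j\Big).$$
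The variable $t$ no longer occurs inside $K$. So $P_n$ is a polynomial, and it is bounded by $2\sup\|K\|$ on the *complex* polydisc $|t|\le1/d$. By Montel's theorem, a subsequence converges in the open polydisc to a holomorphic map $\kappa$. Since $\varepsilon_n\to0$, the theorem follows. ∎

## 4. The counterexample

**Proof of Theorem B.** Put $\Lambda=Df(0)$. The derivative of $f_{\mathcal A}$ at $0$ is the matrix $\Lambda$ acting on $\mathcal A^d$. If $\kappa$ is an analytic linearization of $f$, then $\kappa_{\mathcal A}$ is an analytic linearization of $f_{\mathcal A}$.

Conversely, suppose that $f_{\mathcal A}\circ K=K\circ\Lambda$ and $DK(0)=I$, where $K$ is only assumed to be $C^{p+}$ near $0$. Apply Theorem 3.2 to the restriction of $u\mapsto K(cu)$ to $(\ell^p)^d$, with $c>0$ small. We obtain $x_n,y_n$ such that
$$\kappa_n(t)=\chi_{y_n}K(tx_n)$$
converges near $0$ to a real-analytic map $\kappa$.

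By (2.2) and the identity $\Lambda(tx_n)=(\Lambda t)x_n$, we have $f\circ\kappa_n=\kappa_n\circ\Lambda$ on a neighbourhood of $0$ independent of $n$. Since $\chi_{y_n}(tx_n)=t$, we also have
$$|\kappa_n(t)-t|\le2\|K(tx_n)-tx_n\|=o(|t|)$$
uniformly in $n$. In the limit, $f\circ\kappa=\kappa\circ\Lambda$, $\kappa(0)=0$ and $D\kappa(0)=I$. ∎

**Proof of Theorem A(2).** We use a classical small-divisor construction. Let $b_1=2$, $b_{j+1}=2^{b_j^2}$ and $\alpha=\sum_j1/b_j$. The integers $a_j=b_j\sum_{i\le j}1/b_i\le b_j$ satisfy
$$0<b_j\alpha-a_j\le2b_j2^{-b_j^2}.$$
So $\alpha$ is irrational. Put $\lambda=1/2$ and $\mu=2^\alpha$. The numbers $\lambda^a\mu^b$ are pairwise distinct, so $\{\lambda,\mu\}$ is non-resonant. Define
$$f(t_1,t_2,t_3)=\big(\lambda t_1,\ \mu t_2,\ \lambda t_3(1+t_1+t_2)\big).$$

By non-resonance, $f$ has a unique formal linearization tangent to the identity. It is $(t_1,t_2,t_3e^{h(t_1,t_2)})$, where $h(0)=0$ and
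$$h(\lambda t_1,\mu t_2)-h(t_1,t_2)=\log(1+t_1+t_2).$$
The coefficient of $t_1^at_2^b$ in $h$ is
$$h_{ab}=\frac{(-1)^{a+b+1}}{a+b}\binom{a+b}a\frac1{\lambda^a\mu^b-1}.$$
Since $2^s-1\le s$ on $[0,1]$, we get $|h_{a_jb_j}|\ge2^{b_j^2}/(4b_j^2)$, while $a_j+b_j\le2b_j$. So $h$ diverges, and therefore $e^h$ diverges too. By Theorem B, the quadratic map
$$F(u,v,w)=\big(\lambda u,\ \mu v,\ \lambda(w+uw+vw)\big)$$
of $\mathcal A^3\cong\ell^p$ has no $C^r$ linearization for $r>p$. The spectrum of $DF(0)$ is $\{\lambda,\mu\}$.

On a space $\mathcal A^3\oplus Y$, use $F\times\lambda I_Y$. Restricting a linearization of this product to $\mathcal A^3$ and projecting onto $\mathcal A^3$ would give a linearization of $F$. ∎

**Remark.** Finite determinacy fails even without Liouville numbers. The map $f=(t_1/2,\ 2t_2,\ t_3(1+t_1^Nt_2^N)/2)$ is not formally linearizable, because its only nonlinear term is resonant. So $f_{\mathcal A}$ has a linear $2N$-jet and no $C^r$ linearization with $r>p$, however large $N$ is.

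## 5. Proof of Theorem D

**Part 1.** Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. If $p$ is not an integer, $\|x\|^p$ has finite $C^p$ norm on bounded sets [DGZ, Chapter V]. Then $\beta(x)=\phi(\|x\|^p)x$ is the required map.

Let $p$ be odd. Define
$$N_k(x)=\sum_{i\le k}\big(x_i^2+(2k)^{-2}\big)^{p/2},\qquad g_k=\phi\circ N_k,\qquad\beta(x)_k=g_k(x)x_k .$$
Since $N_k(x)^{1/p}\le\|x\|+\frac12$, we have $\beta(x)=x$ for $\|x\|\le\frac12$.

By homogeneity, the $a$-th derivative of $t\mapsto(t^2+\eta^2)^{p/2}$ has modulus at most $C(t^2+\eta^2)^{(p-a)/2}$. Hölder's inequality then gives $\|D^aN_k\|\le CN_k^{1-a/p}$ for $a\le p$. So the smooth functions $g_k$ satisfy $\|D^ag_k\|\le C$ for $0\le a\le p$, uniformly in $k$. Moreover, $D^ag_k(x)$ vanishes unless $\sum_{i\le k}|x_i|^p\le2$. Therefore
$$\sum_k|x_k|^p\|D^ag_k(x)\|^p\le2C^p. \tag{5.1}$$
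In particular, $\beta$ is bounded.

For $1\le a\le p$, the $a$-th derivative of the $k$-th coordinate of $\beta$ is
$$x_kD^ag_k(x)(v_1,\dots,v_a)+\sum_{l=1}^a(v_l)_kD^{a-1}g_k(x)\big((v_i)_{i\ne l}\big).$$
By (5.1) and the uniform bounds, these coordinates define an $\ell^p$-valued multilinear map whose norm is bounded in $x$. We check that it is norm continuous in $x$. For the second part this holds because the $D^{a-1}g_k$ are uniformly Lipschitz. Between $x$ and $x'$, the first part changes in norm by at most
$$C\|x-x'\|+\Big(\sum_k|x_k|^p\|D^ag_k(x)-D^ag_k(x')\|^p\Big)^{1/p},$$
which tends to $0$ as $x'\to x$ by dominated convergence. Integrating coordinatewise along segments shows that these continuous maps are the Fréchet derivatives of $\beta$.

**Part 2.** Suppose $\beta$ is a $C^{m+2}$ blid map with $\|\beta\|\le C$. Let $\lim_k$ denote the limit along a fixed free ultrafilter. The function
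$$\tau(x)=\lim_k\,(D\beta(x)e_k)_k$$
is a bounded linear functional of $D\beta(x)$. So it is $C^{m+1}$, and $\tau(0)=1$. For a continuous real function $g$ and small $\delta>0$, put
$$\Delta_\delta g(x)=\lim_k\tfrac12\big(g(x+\delta e_k)+g(x-\delta e_k)\big)-g(x).$$
At each fixed $x$, as $\delta\to0$:

(a) $\Delta_\delta\|\cdot-v\|^p=\delta^p$ for every $v\in\ell^p$.

(b) $\Delta_\delta g=o(\delta^p)$ if $g$ is $C^{m+1}$.

(c) $\Delta_\delta\|\beta\|^p\ge|\tau(x)|^p\delta^p+o(\delta^p)$.

Statement (a) is immediate. For (b), expand $g$ to order $m$, with remainder $O(\delta^{m+1})$ uniformly in $k$. The odd terms cancel. The even terms of positive degree have degree less than $p$, so they tend to $0$ as $k\to\infty$, by (3.1).

For (c), put $b=\beta(x)$ and $y_i=p|b_i|^{p-1}\operatorname{sgn}b_i$, so that $y\in\ell^q$. Convexity in each coordinate $i\ne k$ gives
$$\|v\|^p-\|b\|^p\ge\langle v-b,y\rangle+\big(|v_k|^p-|b_k|^p\big)-y_k(v_k-b_k).$$
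Take $v=\beta(x\pm\delta e_k)$, so that $v_k=b_k\pm\delta(D\beta(x)e_k)_k+O(\delta^2)$. Average over the sign and apply $\lim_k$. The first term on the right gives $o(\delta^p)$, by (b). The second gives $|\tau(x)|^p\delta^p+o(\delta^p)$. The third gives $0$ if $p>1$, since $y_k\to0$, and $O(\delta^2)$ if $p=1$. This proves (c).

We now use the Borwein–Preiss principle [BP, Theorem 2.6]. If $\Psi$ is lower semicontinuous and bounded below on a Banach space and $\varepsilon>0$, there is a point $x$ with $\Psi(x)<\inf\Psi+\varepsilon$ that minimizes a function
$$\Psi+\varepsilon\sum_i\mu_i\|\cdot-v_i\|^p,$$
where $\mu_i\ge0$, $\sum\mu_i=1$ and $(v_i)$ converges.

Take $\varepsilon=2^{-p-1}$ and $\Psi=4(C^p+1)(1-\tau)^2-\|\beta\|^p$. Since $\Psi(0)=0$, we have $\Psi(x)<1$, and hence $\tau(x)\ge\frac12$. Applying $\Delta_\delta$ at the minimum point and using (a)–(c) gives
$$0\le(\varepsilon-2^{-p})\delta^p+o(\delta^p),$$
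a contradiction.

**Part 3.** Suppose a $C^\infty$ germ $K:\ell^p\to\mathcal A\cong\ell^p$ has Taylor series $\sum_{j\ge1}j!\,x^j$. After rescaling, Theorem 3.2 gives an analytic germ $\kappa(t)=\lim\chi_{y_n}K(tx_n)$. For each $N$, Taylor's formula gives
$$\chi_{y_n}K(tx_n)=\sum_{j=1}^Nj!\,t^j+O(|t|^{N+1})$$
uniformly in $n$. So $\kappa$ has the divergent Taylor series $\sum j!\,t^j$, which is impossible. ∎

## 6. A conjugacy theorem for saddles

We prove one statement that covers both $\ell^p$ and lattices. The scheme is Sternberg's, with conjugacies obtained as limits as in [Nel] and cut-offs by blid maps as in [Be, BR]. An auxiliary family of norms carries the spatial decay through the proof.

### 6.1. Calculus with a family of norms

Let $X$ be a Banach space. Let $\mathcal N$ be a family of lower semicontinuous norms $X\to[0,\infty]$, with infinite values allowed, that contains $\|\cdot\|$. For a $j$-linear map $T:X^j\to X$, let $[T]$ be the least constant such that
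$$\nu(T(v_1,\dots,v_j))\le[T]\,\nu(v_l)\prod_{i\ne l}\|v_i\|$$
for all $\nu\in\mathcal N$, all $l$, and all arguments with $\nu(v_l)<\infty$. For a vector, put $[v]=\|v\|$. The following facts are immediate.

* $\|T\|\le[T]$ and $[T(S_1,\dots,S_j)]\le[T][S_1]\cdots[S_j]$, where each $S_i$ is a multilinear map or a vector.
* The sets $\{T:[T]\le C\}$ are convex and closed in operator norm.

It follows that the spaces $\mathcal L^j=\{T:[T]<\infty\}$ are complete, that $\mathcal L=\mathcal L^1$ is a Banach algebra, and that bounds on $[\cdot]$ pass to integrals. In particular, Taylor remainders can be estimated in $[\cdot]$. Write $\Sigma(A)$ for the spectrum of $A$ in the complexification of $\mathcal L$.

Let $r\ge2$ be an integer. If $\mathcal N=\{\|\cdot\|\}$, we allow any real $r\ge1$. For an open convex set $U$ and a $C^{\lfloor r\rfloor}$ map $g:U\to X$, put
$$\|g\|_{r,U}=\max_{0\le j\le r}\ \sup_U\,[D^jg],$$
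adding the Hölder seminorm of $D^{\lfloor r\rfloor}g$ when $r$ is not an integer. This defines a Banach space $\mathcal C^r(U)$. Put $\mathcal C^\infty(U)=\bigcap_r\mathcal C^r(U)$. Let $|g|_r$ be the same quantity with $U=X$ and the term $j=0$ omitted.

If $T(V)\subset U$, with $U,V$ open and convex, the chain rule gives
$$\|g\circ T\|_{r,V}\le C_r(1+|T|_r)^r\|g\|_{r,U},\qquad|g\circ T|_r\le C_r(1+|T|_r)^r|g|_r. \tag{6.1}$$

Let $A$ be invertible in $\mathcal L$. Apply the usual inverse function theorem, expand $DT^{-1}=(DT\circ T^{-1})^{-1}$ in a Neumann series in $\mathcal L$, and differentiate repeatedly. This gives two facts.

* A $\mathcal C^r$ germ with derivative $A$ has a $\mathcal C^r$ inverse germ. This includes $r=\infty$.
* If $|T-A|_r$ is small, then $T$ is a diffeomorphism of $X$ and $|T^{-1}-A^{-1}|_r$ is small. Moreover, $|T^{-1}|_{r'}<\infty$ whenever $|T|_{r'}<\infty$.

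### 6.2. The theorem

**Theorem 6.1.** *Let $A\in\mathcal L$, with $\Sigma(A)$ avoiding $0$ and the unit circle.*

(a) *Suppose $X$ has a blid map $\beta\in\mathcal C^\infty(X)$, and let $k\in\{2,3,\dots,\infty\}$. There is $N$ such that any two $\mathcal C^{N+1}$ germs $F,G$ with derivative $A$ and the same $N$-jet are conjugate by a $\mathcal C^k$ germ tangent to the identity.*

(b) *Suppose $X$ has a blid map $\beta\in\mathcal C^r(X)$, where $r\le\infty$. There is $N$ such that, if $\Sigma(A)$ is non-resonant to order $N$, every $\mathcal C^{N+1}$ germ $F$ with derivative $A$ has a $\mathcal C^r$ linearization.*

*If $k$, respectively $r$, is finite, then $N$ is finite and can be taken the same for all operators near $A$ in $\mathcal L$.*

*Proof.* In case (a), put $r=k+1$. We first assume $r<\infty$, and take $N=2J$ with an integer $J\ge r+1$ to be chosen in Step 5.

The Riesz projections $\Pi_s,\Pi_u$ of $A$, for the parts of $\Sigma(A)$ inside and outside the unit circle, belong to $\mathcal L$. Let $E^s,E^u$ be their ranges. Fix $\theta<1$ such that $\Sigma(A)$ avoids the annulus $\theta\le|\zeta|\le\theta^{-1}$. Then
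$$[A^n\Pi_s]+[A^{-n}\Pi_u]\le C\theta^n.$$
For $z\in X$, write $x=\Pi_sz$ and $y=\Pi_uz$.

**Step 1: normal form, in case (b).** We argue as in [BF]. The operator
$$\mathcal S:T\mapsto A^{-1}T(A\,\cdot,\dots,A\,\cdot)$$
on $\mathcal L^j$ is a product of $j+1$ commuting operators. One has spectrum in $\Sigma(A)^{-1}$, and the others have spectrum in $\Sigma(A)$. So the spectrum of $\mathcal S$ lies in $\Sigma(A)^{-1}\Sigma(A)^j$, which does not contain $1$ for $2\le j\le N$.

If $F_j$ is the first nonlinear Taylor term of $F$, conjugation by $I+K_j$ with $(\mathcal S-I)K_j=A^{-1}F_j$ removes it. So we may assume that $F$ has the same $N$-jet as $G:=A$.

**Step 2: straightening the invariant manifolds.** We use the Perron–Irwin method. Put $g=F-A$. A uniformly small sequence $\mathbf z=(z_n)_{n\ge0}$ is an orbit of $F$ with $\Pi_sz_0=x$ if and only if
$$z_n-\sum_{i<n}A^{n-1-i}\Pi_sg(z_i)+\sum_{i\ge n}A^{n-1-i}\Pi_ug(z_i)=A^nx\qquad(n\ge0).$$
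Give $\ell^\infty(\mathbb N_0,X)$ the family of norms $\sup_n\nu(z_n)$, for $\nu\in\mathcal N$. The left side is a $\mathcal C^N$ germ in $\mathbf z$, because $D^Ng$ is Lipschitz and the brackets of the coefficients are summable. Its derivative at $0$ is the identity.

Inverting it, we obtain a $\mathcal C^N$ germ $\varphi_s(z)=\Pi_uz_0$ that depends only on $x=\Pi_sz$. Its graph over $E^s$ is locally invariant, $D\varphi_s(0)=0$, and its $N$-jet depends only on the $N$-jet of $F$. The same construction for $F^{-1}$ gives $\varphi_u$.

Conjugate $F$ by $I+\varphi_s+\varphi_u$, and treat $G$ likewise. Now $F$ and $G$ are $\mathcal C^N$, have the same $N$-jet, and locally preserve $E^s$ and $E^u$. In case (b), $G$ is still $A$.

**Step 3: splitting the difference.** Put
$$R=F-G,\qquad R_1(z)=\sum_{j<J}\frac1{j!}D^jR(x)y^j,\qquad R_2=R-R_1 .$$
Both $R_1$ and $R_2$ are $\mathcal C^J$. The derivatives of $R_1$ of order less than $J$ vanish on $E^u$, because there they involve only derivatives of $R$ at $0$ of order at most $2J-2$. Those of $R_2$ vanish on $E^s$ by construction. Taylor's formula gives, near $0$,
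$$[D^iR_1(z)]\le C\|x\|^{J-i},\qquad[D^iR_2(z)]\le C\|y\|^{J-i}\qquad(0\le i\le J). \tag{6.2}$$
The germ $M=G+R_1=F-R_2$ equals $G$ on $E^u$ and $F$ on $E^s$. So it preserves both subspaces.

**Step 4: globalization.** The map $b(z)=\Pi_s\beta(x)+\Pi_u\beta(y)$ is a blid map in $\mathcal C^r(X)$, and
$$\|\Pi_sb(z)\|\le C\|x\|,\qquad\|\Pi_ub(z)\|\le C\|y\|. \tag{6.3}$$
For a $\mathcal C^J$ germ $g$ with $Dg(0)=0$ and small $\varepsilon>0$, the map $\hat g(z)=\varepsilon^{-1}g(\varepsilon b(z))$ is defined on all of $X$. By (6.1), $\|\hat g\|_{r,X}=O(\varepsilon)$.

Apply this operation to $F-A$, $G-A$, $M-A$, $R_1$ and $R_2$, and keep the same names. Near $0$, this only conjugates $F,G,M$ by a homothety. The identities $M=G+R_1=F-R_2$ now hold on $X$.

From here on, $Q$ denotes constants that depend only on $r$ and on an upper bound for $[A]+[A^{-1}]$. Constants $C$ may depend on the maps and on $J$ and $\varepsilon$.

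For small $\varepsilon$, each $T\in\{F,G,M\}$ is a diffeomorphism of $X$ with $|T^{\pm1}|_r\le1+[A]+[A^{-1}]$. By (6.3), $T$ preserves $E^s$ and $E^u$. It maps each of them onto itself, being a small Lipschitz perturbation of $A$ there. We claim that, for $n\ge0$,
$$|T^{\pm n}|_r\le Q^n,\qquad\|\Pi_sT^nz\|\le C\theta^n\|x\|,\qquad\|\Pi_uT^{-n}z\|\le C\theta^n\|y\|. \tag{6.4}$$
The first bound follows by iterating (6.1). For the second, $\Pi_s(T-A)$ vanishes on $E^u$ and has Lipschitz constant $O(\varepsilon)$. So $\|\Pi_sTz-Ax\|\le O(\varepsilon)\|x\|$. Iterate this in an equivalent norm on $E^s$ in which $A$ has norm less than $\theta$. The third bound follows in the same way from $T^{-1}$.

Let $U_\rho=\{\|x\|<\rho\}$, $V_\rho=\{\|y\|<\rho\}$ and $L=J-\lceil r\rceil$. By (6.1)–(6.3),
$$\|R_1\|_{r,U_\rho}+\|R_2\|_{r,V_\rho}\le C\rho^L\qquad(\rho>0). \tag{6.5}$$

**Step 5: the conjugacy.** In case (b), $F=A+R_1+R_2$. Put
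$$H=I+\sum_{n\ge0}A^{-n-1}R_1\circ F^n-\sum_{n\ge1}A^{n-1}R_2\circ F^{-n}.$$
By (6.1), (6.4) and (6.5), the $n$-th terms have $\mathcal C^r(U_1\cap V_1)$ norm at most $C(Q\theta^L)^n$. Since $Q$ does not depend on $J$, we can choose $J$ so that $Q\theta^L<1$. Then both series converge and $DH(0)=I$. Telescoping gives $H\circ F=AH$ near $0$, so $H^{-1}$ is the required linearization.

In case (a), put $H_n=G^{-n}\circ M^n$ and $H'_n=M^n\circ F^{-n}$. Then
$$\begin{aligned}H_{n+1}-H_n&=\big(G^{-n-1}\circ(G+R_1)-G^{-n-1}\circ G\big)\circ M^n,\\ H'_n-H'_{n+1}&=\big(M^n\circ(M+R_2)-M^n\circ M\big)\circ F^{-n-1}.\end{aligned}$$
Each outer factor has the form
$$P\circ(T+R_i)-P\circ T=\int_0^1\big(DP\circ(T+tR_i)\big)R_i\,dt .$$
By the chain and product rules, its $\mathcal C^k(U)$ norm is at most $C|P|_{k+1}\|R_i\|_{k,U}$. Hence (6.1), (6.4) and (6.5) give
$$\|H_{n+1}-H_n\|_{k,U_1}+\|H'_{n+1}-H'_n\|_{k,V_1}\le C(Q\theta^L)^n .$$
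Again choose $J$ so that $Q\theta^L<1$. The limits $H,H'$ are $\mathcal C^k$ germs tangent to the identity. The identities $H_n\circ M=G\circ H_{n+1}$ and $H'_{n+1}\circ F=M\circ H'_n$ give
$$H\circ M=G\circ H,\qquad H'\circ F=M\circ H'.$$
So $H\circ H'$ conjugates $F$ to $G$.

In both cases, $J$ depends only on $r$, $\theta$ and a bound for $[A]+[A^{-1}]$. By upper semicontinuity of the spectrum, the same $J$ works for all operators near $A$.

**Step 6: the case $r=N=\infty$.** Put $\beta_\eta=\eta\beta(\cdot/\eta)$, so that $[D^i\beta_\eta]\le C_i\eta^{1-i}$. An expression that is $j$-linear in $\beta_\eta$, with a fixed $\mathcal C^\infty$ coefficient, has $\mathcal C^{j-1}$ norm $O(\eta)$. So a series with one such term for each $j$ converges in every $\mathcal C^i$, provided the parameters $\eta_j$ decrease fast enough.

Step 1 now produces a formal series $z+\sum_jK_jz^j$ with $K_j\in\mathcal L^j$. It is the Taylor series of the $\mathcal C^\infty$ germ $z+\sum_jK_j(\beta_{\eta_j}(z))^j$, and we conjugate by this germ. Step 2 is unchanged. In Step 3, take
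$$R_1(z)=\sum_{j\ge0}\frac1{j!}D^jR(x)\big(\beta_{\eta_j}(y)\big)^j .$$
Each term is flat on $E^u$ and agrees with the corresponding Taylor term near $E^s$. So (6.2) holds for every $J$.

In Step 4, choose $\varepsilon$ once, for $r=2$. For each finite $r$, (6.4) then holds with some $Q$, now depending on the maps, and (6.5) holds for every $L$. So the limits in Step 5 converge in every $\mathcal C^r(U_1\cap V_1)$. ∎

## 7. Proofs of Theorems A(1) and C

**Theorem A.** Take $X=\ell^p$ and $\mathcal N=\{\|\cdot\|\}$. A $C^\infty$ germ is a $\mathcal C^{N+1}$ germ for each finite $N$, because continuous derivatives are locally bounded. So part 1 follows from Theorem D(1) and Theorem 6.1(b) with $r=p$.

The "only if" in the last assertion is part 2. The "if" is the known case [Be, Ra], and it also follows from Theorem 6.1(b) with $r=\infty$. For even $p$, use the blid map $\phi(\|x\|^p)x$. For $p=\infty$, use the coordinatewise blid map below. ∎

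**Theorem C.** Let $\mathcal N$ consist of $\|\cdot\|_\infty$ and the norms
$$\nu_l(v)=\sup_i|v_i|/\Gamma(i-l),\qquad l\in\mathbb Z^D.$$
If $\nu_l(v)<\infty$, then $v$ is the norm-convergent sum of its single-site components. Expanding one argument of $T$ in this way and using $\Gamma*\Gamma\le\Gamma$ gives $[T]\le\|T\|_\Gamma$. Conversely, a vector supported at $l$ has $\nu_l(v)=\|v\|/\Gamma(0)$. Therefore
$$[T]\le\|T\|_\Gamma\le\Gamma(0)^{-1}[T].$$
So the $\mathcal C^k$ germs are exactly the $C^k_\Gamma$ germs, and $\Sigma(A)=\operatorname{Spec}_\Gamma A$.

Let $\beta_0:\mathbb R^d\to\mathbb R^d$ be smooth, compactly supported and equal to the identity near $0$. The blid map $\beta(v)_i=\beta_0(v_i)$ is $C^\infty$ on $X$, with bounded diagonal derivatives. Hence $\beta\in\mathcal C^\infty(X)$. Parts 1 and 2 now follow from Theorem 6.1, and the statement about inverses from Section 6.1.

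The set $\operatorname{Spec}_\Gamma\operatorname{diag}(\mathfrak a)$ is the spectrum of $\mathfrak a$. For finite $k$, one value of $N$ works on a neighbourhood of $\operatorname{diag}(\mathfrak a)$. Hyperbolicity and non-resonance to order $N$ persist under small perturbations, by upper semicontinuity of the spectrum. This proves the statement about weak coupling.

Finally, let $p<\infty$, and suppose $T$ is $j$-linear with $\gamma(T)\le C$. Expand $v_1\in\ell^p$ in single-site components. Young's inequality gives
$$\|T(v_1,\dots,v_j)\|_p\le\Big(\sum_l\min\big(\|T\|,C\Gamma(l)\big)\Big)\|v_1\|_p\prod_{i>1}\|v_i\|_\infty .$$
By dominated convergence, the sum tends to $0$ with $\|T\|$. So for a $C^k_\Gamma$ germ $H$ and each finite $j\le k$, the map $z\mapsto D^jH(z)$ is continuous into the bounded $j$-linear maps of $\ell^p$. Integrating along segments shows that $H$ restricts to a $C^k$ germ of $\ell^p$ with these derivatives. The same applies to $H^{-1}$. ∎

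When resonances are present and $k$ is finite, Step 1 of Section 6.2 still removes all non-resonant degrees up to $N$. Theorem C(1) then gives a $C^k_\Gamma$ conjugacy to the polynomial normal form of [BF]. We have not tried to optimize $N$.
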